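\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Aut{{\rm Aut}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathrm C}}
\def\dep{\mathrm{dep}}
\def\supp{\mathrm{supp}}
\def\rst{\mathrm{rst}}
\newcommand{\Om}{\Omega}
\newcommand{\hL}{\widehat L}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Recognizing the real line without transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{2020 AMS Classification: 20B07, 06F15, 03C60, 06A05, 22A05.}}

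\begin{abstract}
We determine all totally ordered sets $\Om$ for which $\Aut(\Om)$ is elementarily equivalent, as a group, to $\Aut(\RR)$. They arise from $\RR$ by replacing every point with a copy of one rigid chain and adjoining a rigid chain at each end. This removes the transitivity hypothesis from theorems of Gurevich and Holland and of Glass and Wilson. One sentence suffices, and it also characterizes $\Aut(\RR)$ among laterally $\sigma$-complete lattice-ordered groups and among uncountable Polish groups. Corresponding results hold for $\QQ$.
\end{abstract}

\section{Introduction}

For a chain (totally ordered set) $\Om$, let $\Aut(\Om)$ be its group of order automorphisms. Unless stated otherwise, sentences and elementary equivalence $\equiv$ refer to the first-order language of groups. The following theorem goes back to work of Gurevich and Holland \cite{GH}; in this form it is the main result of Glass and Wilson \cite{GW}.

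\begin{thm}\label{old}
If $\Aut(\Om)$ is transitive on the chain $\Om$ and $\Aut(\Om)\equiv\Aut(\RR)$, then $\Om\cong\RR$.
\end{thm}

McCleary and Rubin \cite[Theorem 9.1]{MR} record, with attribution to \cite{GH}, that a single sentence is enough. Related recognition theorems appear in \cite{GGHJ,GW2}. All of these results concern transitive chains.

A chain is \emph{rigid} if its only automorphism is the identity; we count the empty chain as rigid. It is observed in \cite{GW} that replacing every point of $\RR$ by a copy of a non-empty rigid chain leaves the automorphism group unchanged. We prove that, apart from rigid end pieces, there are no other examples. All sums of chains are ordered sums.

\begin{theorem}\label{A}
There is a sentence $\sigma_\RR$ such that the following are equivalent for every chain $\Om$:
\begin{enumerate}
\item[\rm(i)] $\Aut(\Om)$ satisfies $\sigma_\RR$;
\item[\rm(ii)] $\Aut(\Om)\equiv\Aut(\RR)$;
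\item[\rm(iii)] $\Aut(\Om)\cong\Aut(\RR)$;
\item[\rm(iv)] $\Om\cong A+\sum_{x\in\RR}\Lambda+B$ for some rigid chains $A,\Lambda,B$ with $\Lambda\neq\emptyset$.
\end{enumerate}
\end{theorem}

Transitivity forces $A=B=\emptyset$ and $|\Lambda|=1$, and this gives Theorem \ref{old}. In the same way, the next result contains the theorem of \cite{GH,GW} that $\QQ$ and $\RR\setminus\QQ$ are the only transitive chains $\Om$ with $\Aut(\Om)\equiv\Aut(\QQ)$.

\begin{theorem}\label{B}
There is a sentence $\sigma_\QQ$ such that the following are equivalent for every chain $\Om$:
\begin{enumerate}
\item[\rm(i)] $\Aut(\Om)$ satisfies $\sigma_\QQ$;
\item[\rm(ii)] $\Aut(\Om)\equiv\Aut(\QQ)$;
\item[\rm(iii)] $\Aut(\Om)\cong\Aut(\QQ)$;
\item[\rm(iv)] there are rigid chains $A,B,\Lambda_0,\Lambda_1$ with $\Lambda_0\not\cong\Lambda_1$ such that $\Om\cong A+\sum_{x\in\RR}\Om_x+B$, where $\Om_x=\Lambda_0$ for rational $x$ and $\Om_x=\Lambda_1$ for irrational $x$.
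\end{enumerate}
\end{theorem}

These sentences identify the group even when it is not given as the automorphism group of a chain. By a \emph{line} we mean a non-empty dense chain without endpoints. A line is \emph{doubly homogeneous} if its automorphism group is o-$2$ transitive, that is, transitive on increasing pairs. A set of reals is \emph{definable} if it is defined by a formula of second-order arithmetic without parameters. The next theorem applies to $\RR$, to $\QQ$ and to every other definable subfield of $\RR$. The terms in (a) and (b) are recalled in Section 2; every group $\Aut(\Om)$ falls under (a).

\begin{theorem}\label{C}
Let $X$ be a definable, doubly homogeneous, dense subset of $\RR$. There is a sentence $\sigma_X$, true in $\Aut(X)$, such that a group $G$ satisfying $\sigma_X$ is isomorphic to $\Aut(X)$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $G$ is a fully depressible group of automorphisms of some chain;
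\item[\rm(b)] $G$ can be made into a laterally $\sigma$-complete lattice-ordered group;
\item[\rm(c)] $G$ is an uncountable Polish group.
\end{enumerate}
In case {\rm(c)}, if $X$ is $\RR$ or $\QQ$, then $G$ is topologically isomorphic to $\Aut(X)$ with its usual Polish topology.
\end{theorem}

Some hypothesis on $G$ is unavoidable. By the L\"owenheim--Skolem theorem there is a countable o-$2$ transitive lattice-ordered permutation group elementarily equivalent to $\Aut(\RR)$, and it is Polish in the discrete topology. Some restriction on $X$ is also needed (Remark \ref{count}). The structural part of Theorems \ref{A} and \ref{B}, however, extends to doubly homogeneous lines of every cardinality.

To state this, write $\hL$ for the Dedekind completion of a line $L$, with endpoints $\pm\infty$ adjoined. An \emph{inflation} of $L$ is a sum $\sum_{x\in\hL}\Om_x$ of rigid chains with $\Om_x\neq\emptyset$ for some $x\neq\pm\infty$. The \emph{group of the inflation} consists of all $f\in\Aut(\hL)$ such that $\Om_{xf}\cong\Om_x$ for all $x$. The inflation is \emph{homogeneous} if this group preserves $L$ and is o-$2$ transitive on it.

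\begin{theorem}\label{D}
There is a sentence $\tau$ such that, for every chain $\Om$, the group $\Aut(\Om)$ satisfies $\tau$ if and only if $\Om$ is a homogeneous inflation of a line. In particular, $\Om$ has this form whenever $\Aut(\Om)\equiv\Aut(\Lambda)$ for a doubly homogeneous line $\Lambda$.
\end{theorem}

As in \cite{GW}, the main tools are centralizers and full depressibility. The argument in \cite{GW} depends on the convex congruences of $\Om$ being totally ordered, which can fail without transitivity. We instead build a line from centralizers inside the abstract group, and show that every fully depressible action lies over the action on this line (Proposition \ref{action}). Earlier reconstruction theorems (see \cite{MR} and the history given there) compare two actions that both satisfy transitivity conditions. Arbitrary actions on $\RR$ of groups with many elements of small support are studied in \cite{BMRT}, where they are shown not to lie over the natural action in general.

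Two ingredients are known in other forms, and we prove the versions that we need. One is the interpretation of a doubly homogeneous line in its automorphism group \cite{GH,GGHJ,MR}. The other is the coding of second-order arithmetic and of countable sequences, which is carried out for homeomorphism groups of compact manifolds in \cite{KKN,KN}.

\section{Preliminaries and a reduction}

Groups act on the right, $g^f=f^{-1}gf$ and $[f,g]=f^{-1}f^g$. Automorphisms of a line $L$ are identified with their unique extensions to $\hL$. A subset of $\hL$ is \emph{dense} if it has a point strictly between any two points of $\hL$. Two automorphisms that agree on a dense subset are equal.

Let $g$ be an automorphism of a chain $\Om$, and let $\supp(g)$ be the set of points that it moves. The convex hull of the $\langle g\rangle$-orbit of a point of $\supp(g)$ is a \emph{supporting interval} of $g$. These sets partition $\supp(g)$, and on each of them $g$ moves all points in the same direction. If $\Gamma$ is a union of convex $g$-invariant sets, then $\dep(g,\Gamma)$ is the automorphism equal to $g$ on $\Gamma$ and to the identity off $\Gamma$. Following \cite{GW}, a subgroup of $\Aut(\Om)$ is \emph{fully depressible} if it is closed under all these operations. A lattice-ordered group is \emph{laterally $\sigma$-complete} if every countable set of pairwise disjoint positive elements has a supremum, where $u,v$ are \emph{disjoint} if $u\wedge v=1$.

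An \emph{interval} of a line $L$ will always be a set $(\alpha,\beta)$ with $\alpha<\beta$ in $L$. Given $G\leq\Aut(L)$ and an interval $I$, put
$$\rst(I)=\{g\in G\mid\supp(g)\subseteq I\}.$$
An element of $G$ lies in $\rst(I)$ if and only if it fixes pointwise every interval disjoint from $I$.

\begin{defi}
Let $L$ be a line and $G\leq\Aut(L)$. We call $(G,L)$ \emph{supple} if, for every interval $I$,
\begin{enumerate}
\item[(S1)] $\rst(I)$ is transitive on $I$;
\item[(S2)] every element of $\rst(I)$ is a commutator of two elements of $\rst(I)$;
\item[(S3)] there are $a,k\in\rst(I)$ with $a^k=a^{-1}\neq1$.
\end{enumerate}
\end{defi}

By (S1), $\rst(I)$ is transitive on increasing $n$-tuples from $I$ for each $n$: match the points from left to right, each time using an interval that starts at the last point matched. So $G$ is transitive on increasing $n$-tuples from $L$.

Now let $G$ be any group and $e,t\in G$. Define
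$$A(e,t)=\C_G\bigl(\{e^k\mid k\in\C_G(t)\}\bigr),\qquad L(e,t)=\{A(e,t)^g\mid g\in G\}.$$
We order $L(e,t)$ by reverse inclusion and let $G$ act on it by conjugation. The relation $A(e,t)^f\supseteq A(e,t)^g$ is expressed by a group formula in $e,t,f,g$. So every first-order statement about the two-sorted structure $(G,L(e,t))$, with its multiplication, order and action, translates into a group formula in $e,t$. Let $\tau$ be the sentence
\begin{quote}
there exist $e,t$ such that $L(e,t)$ is a line, $G$ acts faithfully on it, and $(G,L(e,t))$ is supple.
\end{quote}

Call $(H,L)$ \emph{full} if $H$ is the group of all automorphisms of $\hL$ that preserve a given colouring of $\hL$, and $H$ preserves the line $L$ and is o-$2$ transitive on it. Groups of homogeneous inflations give full pairs. In particular, $(\Aut(L),L)$ is full when $L$ is doubly homogeneous, since $L$ is then a homogeneous inflation of itself.

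\begin{prop}\label{full}
If $(H,L)$ is full, then it is supple, and there are $e,t\in H$ for which $L(e,t)$ is $H$-equivariantly isomorphic to $L$. Hence $H$ satisfies $\tau$.
\end{prop}

\begin{prop}\label{action}
Let $(G,L)$ be supple, and suppose that $G$ also acts faithfully, as a fully depressible group, on a chain $\Om$. Then, after reversing the order of $\Om$ if necessary, there is a non-decreasing $G$-equivariant map $\pi\colon\Om\to\hL$ with dense image. Moreover,
\begin{enumerate}
\item[\rm(a)] the action of $G$ on $L$ is fully depressible;
\item[\rm(b)] if $G=\Aut(\Om)$, then $\Om=\sum_{x\in\hL}\pi^{-1}(x)$ is an inflation of $L$ with group $G$.
\end{enumerate}
\end{prop}

Proposition \ref{full} has the following consequence.

\begin{cor}\label{infl}
If $\Om=\sum_{x\in\hL}\Om_x$ is a homogeneous inflation with group $H$, then $\Aut(\Om)\cong H$.
\end{cor}

\begin{proof}
The summands are rigid, so each $f\in H$ lifts to a unique automorphism of $\Om$ taking $\Om_x$ to $\Om_{xf}$ for all $x$. By o-$2$ transitivity the set $Y=\{x\mid\Om_x\neq\emptyset\}$ is dense. Thus lifting embeds $H$ in $\Aut(\Om)$.

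Let $\omega<\omega'$ in $\Om$. If these points lie in one summand, then $[\omega,\omega']$ is rigid, being convex in a rigid chain. If they lie in $\Om_x,\Om_{x'}$ with $x<x'$, then (S1) gives a non-trivial element of $H$ supported between $x$ and $x'$, and its lift shows that $[\omega,\omega']$ is not rigid. Therefore every $g\in\Aut(\Om)$ permutes the non-empty summands. The automorphism that it induces on $Y$ extends to an automorphism $f$ of $\hL$. Then $f\in H$, and $g$ is the lift of $f$.
\end{proof}

We now deduce Theorems \ref{A}, \ref{B} and \ref{D} from these results and Theorem \ref{C}.

Suppose that $\Aut(\Om)$ satisfies $\tau$. By Proposition \ref{action}(b), $\Om$ is a homogeneous inflation of a line $L(e,t)$ or of its reverse. The converse follows from Corollary \ref{infl} and Proposition \ref{full}. This proves Theorem \ref{D}.

For Theorems \ref{A} and \ref{B}, let $X$ be $\RR$ or $\QQ$ and take $\sigma_X$ from Theorem \ref{C}. Clearly (iii) implies (ii) and (ii) implies (i). Theorem \ref{C}(a) shows that (i) implies (iii), and Corollary \ref{infl} shows that (iv) implies (iii). Assume (iii). By Propositions \ref{full} and \ref{action}(b), $\Om$ or its reverse is an inflation $\sum\Om_x$ of $X$ with group $\Aut(X)$. The isomorphism type of $\Om_x$ is constant on each orbit of this group. If $X=\RR$, there is one orbit in $\RR$. If $X=\QQ$, the orbits in $\RR$ are $\QQ$ and $\RR\setminus\QQ$, and the two types differ because the group of the inflation is not all of $\Aut(\RR)$. The classes of chains described in (iv) are closed under reversal, so (iv) holds.

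Propositions \ref{action} and \ref{full} are proved in Sections 4 and 5 respectively, and Theorem \ref{C} in Section 6.

\section{A commutator lemma}

The next proof uses the double commutator argument of Higman \cite{Hi}.

\begin{lemma}\label{comm}
Let $(G,L)$ be supple, let $J$ be an interval, and let $M$ be a subgroup of $G$ normalized by $\rst(J)$. If $M$ moves a point of $J$, then $M\supseteq\rst(J')$ for every interval $J'$ with endpoints in $J$. In particular, $M$ is then non-abelian.
\end{lemma}

\begin{proof}
There are $d\in M$ and $\gamma,\delta\in J$ with $\gamma<\delta<\gamma d$. The interval $J'=(\gamma,\delta)$ is disjoint from $J'd$. If $a,b\in\rst(J')$, then $[a,d]=a^{-1}a^d\in M$, and $a^d$ commutes with $a$ and $b$. Hence
$$[a^{-1},b]=[[a,d],b]\in M.$$
By (S2) we have $\rst(J')\subseteq M$. Conjugation by $\rst(J)$ gives the same inclusion for all other intervals with endpoints in $J$. Finally, $\rst(J')$ is non-abelian by (S1) and (S2).
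\end{proof}

\begin{cor}\label{ab}
Let $(G,L)$ be supple and let $I$ be an interval.
\begin{enumerate}
\item[\rm(a)] An element of $G$ that centralizes $\rst(I)$ fixes $I$ pointwise.
\item[\rm(b)] If $h\in\rst(I)$, then every abelian subgroup normalized by $\C_G(h)$ lies in $\rst(I)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply the lemma to the cyclic group generated by the element. For (b), apply it to each interval $J$ disjoint from $I$, noting that $\rst(J)\subseteq\C_G(h)$.
\end{proof}

\section{Centralizers: actions on arbitrary chains}

In this section $G$, $L$ and $\Om$ are as in Proposition \ref{action}. The notation $\rst(I)$ always refers to the action on $L$, whereas supporting intervals are taken in $\Om$. For an interval $I$ of $L$, let $U(I)$ be the set of points of $\Om$ moved by $\rst(I)$. By faithfulness $U(I)\neq\emptyset$, and $U(Ig)=U(I)g$ for all $g\in G$.

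\begin{lemma}\label{U}
Let $I,J$ be intervals of $L$.
\begin{enumerate}
\item[\rm(a)] If $V$ is a supporting interval of $h\in\rst(I)$, then $\dep(h,V)\in\rst(I)$.
\item[\rm(b)] If $I\cap J=\emptyset$, then $U(I)\cap U(J)=\emptyset$.
\item[\rm(c)] $U(I)$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $V$ runs over the supporting intervals of $h$, the elements $\dep(h,V)$ of $G$ have disjoint supports in $\Om$, and so they generate an abelian group. They are permuted under conjugation by $\C_G(h)$. Now use Corollary \ref{ab}(b).

(b) Suppose that $\omega\in U(I)\cap U(J)$, and choose $k\in\rst(J)$ with a supporting interval $W$ containing $\omega$. By (a), $\rst(I)$ centralizes $\dep(k,W)$, and therefore preserves $W$.

Let $h\in\rst(I)$ move a point of $W$, and let $V$ be the supporting interval of $h$ containing that point. Since $W$ is convex and $h$-invariant, $V\subseteq W$. By (a) again, $k$ preserves $V$, and so $W\subseteq V$. Thus every non-trivial element of the group induced by $\rst(I)$ on $W$ has $W$ as a supporting interval. It follows that the pointwise order on this group is total and Archimedean. By H\"older's theorem the group is abelian, and by (S2) it is then trivial. This contradicts $\omega\in U(I)$.

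(c) The convex hulls of the $\rst(I)$-orbits partition $\Om$, and $U(I)$ is the union of those with more than one point. Let $W$ be one of the latter, and let $M_W$ be the group of elements of $G$ that fix $\Om\setminus W$ pointwise. It is normalized by $\rst(I)$. By (a) it contains a non-trivial element of $\rst(I)$, and so it moves a point of $I$. Fix an interval $I'$ with endpoints in $I$. Lemma \ref{comm} gives $\rst(I')\subseteq M_W$, that is, $U(I')\subseteq W$. Since $U(I')\neq\emptyset$, there is only one such $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{action}]
Let $\alpha<\beta<\alpha'<\beta'$ in $L$. By Lemma \ref{U}, one of $U(\alpha,\beta)$ and $U(\alpha',\beta')$ lies entirely below the other. Since $G$ is transitive on increasing quadruples, the same alternative holds for all of them. Reversing $\Om$ if necessary, we may assume that always
\begin{equation}\label{order}
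U(\alpha,\beta)<U(\alpha',\beta').
\end{equation}
For $\omega\in\Om$ put
$$\pi(\omega)=\sup\{\alpha\in L\mid \text{$U(\alpha,\beta)$ has a point $\leq\omega$ for some $\beta>\alpha$}\},$$
where $\sup\emptyset=-\infty$. This map is non-decreasing and equivariant. If $\omega\in U(\alpha,\beta)$, then $\alpha\leq\pi(\omega)\leq\beta$ by (\ref{order}). Hence $\pi(\Om)$ is dense.

(a) Let $h\in G$, let $\Gamma$ be a union of convex $h$-invariant subsets of $L$, and let $\widehat\Gamma$ be the union of their convex hulls in $\hL$. Then $\pi^{-1}(\widehat\Gamma)$ is a union of convex $h$-invariant subsets of $\Om$, so $g=\dep(h,\pi^{-1}(\widehat\Gamma))$ belongs to $G$. By equivariance, the action of $g$ on $\hL$ agrees with $\dep(h,\widehat\Gamma)$ on $\pi(\Om)$, and hence everywhere. So $g$ acts on $L$ as $\dep(h,\Gamma)$.

(b) Write $\Om_x=\pi^{-1}(x)$. An automorphism of $\Om_x$, extended by the identity, is an element of $G$. It fixes $\pi(\Om)$ pointwise and so is trivial. Thus each $\Om_x$ is rigid and we have an inflation, whose group contains $G$ by equivariance. Conversely, let $f$ belong to the group of the inflation. Isomorphisms $\Om_x\to\Om_{xf}$ combine to give an element $g\in\Aut(\Om)=G$. Its action on $\hL$ agrees with $f$ on $\pi(\Om)$, and so equals $f$.
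\end{proof}

\section{Centralizers: points and countable sets}

If $(H,L)$ is full, then an automorphism of $\hL$ that agrees at each point with some element of $H$ preserves colours, and so lies in $H$. We refer to the construction of elements in this way as \emph{patching}.

\begin{proof}[Proof of Proposition \ref{full}]
Let $I=(\alpha,\beta)$. Given $\gamma,\delta\in I$, patch together an element taking $[\alpha,\gamma]$ to $[\alpha,\delta]$, an element taking $[\gamma,\beta]$ to $[\delta,\beta]$, and the identity. This proves (S1).

For (S2) we use an argument of Holland \cite{Ho}. Let $g\in\rst(I)$. For each supporting interval $V$ of $g$ in $\hL$, choose $\gamma\in V\cap L$ and $f\in H$ with $\gamma f=\gamma$ and $(\gamma g)f=\gamma g^2$. Define $k$ on $V$ by
$$(xg^n)k=xfg^{2n}\qquad(n\in\Z,\ x\text{ between $\gamma$ and $\gamma g$ inclusive}),$$
and let $k$ fix the fixed points of $g$. Then $k\in\rst(I)$ and $gk=kg^2$, so $g=[g,k]$.

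For (S3), take $k\in\rst(I)$ and $\gamma\in I$ with $\gamma<\gamma k$, and a non-trivial $b\in\rst(\gamma,\gamma k)$. Let $a$ agree with $k^{-n}b^{(-1)^n}k^n$ on $(\gamma k^n,\gamma k^{n+1})$ for each $n\in\Z$, and with the identity elsewhere. Then $a\in\rst(I)$ and $a^k=a^{-1}\neq1$.

For $\lambda\in L$, let $A_\lambda$ be the subgroup of $H$ fixing all points below $\lambda$. Then $A_\lambda^g=A_{\lambda g}$, and by (S1), $\lambda\leq\mu$ if and only if $A_\lambda\supseteq A_\mu$. So it suffices to fix $\lambda$ and find $e,t$ with $A(e,t)=A_\lambda$.

Take a maximal family of pairwise disjoint intervals with left endpoints greater than $\lambda$. For each $\mu>\lambda$ some member $(\gamma,\delta)$ meets $(\lambda,\mu)$. Another member meets $(\lambda,\gamma)$, and this one is contained in $(\lambda,\mu)$. Patching non-trivial elements supported in the members, we obtain $t\in H$ with $\inf\supp(t)=\lambda$. Let $e$ be a non-trivial element supported in an interval $E$ whose endpoints are below $\lambda$.

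Each $k\in\C_H(t)$ fixes $\lambda$, so $e^k$ is supported below $\lambda$. Therefore $A_\lambda\subseteq A(e,t)$. If $g\notin A_\lambda$, there is an interval $J$ with endpoints below $\lambda$ and $Jg\cap J=\emptyset$. Choose $k\in H$ supported below $\lambda$ with $Ek=J$. Then $k\in\C_H(t)$, and $g$ does not commute with $e^k$. Hence $A(e,t)=A_\lambda$.
\end{proof}

\begin{lemma}\label{countable}
Let $X$ be a doubly homogeneous dense subset of $\RR$, and let $H=\Aut(X)$. For each $d\geq1$, every countable subset of $X^d$ is definable with parameters in the two-sorted structure $(H,X)$.
\end{lemma}

\begin{proof}
Choose a strictly increasing sequence $(x_n)_{n\in\Z}$ in $X$, unbounded in both directions. By patching, there is $t\in H$ with $x_nt=x_{n+1}$ for all $n$. We claim that
\begin{equation}\label{cyclic}
\C_H(\C_H(t))=\langle t\rangle.
\end{equation}
For $y,z\in X$, any isomorphism $f\colon[y,yt]\to[z,zt]$ extends to an element of $\C_H(t)$ by the rule $wt^n\mapsto wft^n$. So $\C_H(t)$ is transitive on $X$, and by (S1) the stabilizer of $y$ in $\C_H(t)$ moves every point outside $y\langle t\rangle$. If $s$ centralizes $\C_H(t)$, then this stabilizer fixes $ys$, and so $ys=yt^m$ for some $m$. Now $st^{-m}$ fixes a point and centralizes a transitive group, so it is trivial. This proves (\ref{cyclic}); in particular $\langle t\rangle$ is definable.

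Let $R=\{(y_{n1},\dots,y_{nd})\mid n\geq0\}\subseteq X^d$, and put $y_{n0}=x_0$. Choose integers $m_n$ growing so quickly that, for each $i=0,\dots,d$, the sequence $(y_{ni}t^{m_n})_{n\geq0}$ is strictly increasing and unbounded. Patching gives $u_i\in H$ with $x_nu_i=y_{ni}t^{m_n}$ for all $n\geq0$. Then $(z_1,\dots,z_d)\in R$ if and only if there are $r,s\in\langle t\rangle$ with
$$x_0r\geq x_0,\qquad x_0s=x_0ru_0,\qquad z_is=x_0ru_i\quad(1\leq i\leq d).$$
Indeed, the first condition says that $r=t^n$ with $n\geq0$, the second that $s=t^{m_n}$, and the others that $z_i=y_{ni}$.
\end{proof}

\section{Proof of Theorem \ref{C}}

We first construct $\sigma_X$. Let $N\subseteq X$ be the set of terms of a bounded strictly increasing sequence, with addition and multiplication transported from the natural numbers. Let $\ve\colon N\to X$ have dense image. By Lemma \ref{countable}, there are formulae which, for a suitable tuple of parameters, define $N$ and the graphs of $+$, $\cdot$ and $\ve$ in $(\Aut(X),X)$.

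Fix these formulae. Given a supple pair $(G,L)$ and a tuple $\bar p$ of parameters from it, we use the same symbols for the objects that they define there. We impose six first-order conditions.
\begin{enumerate}
\item[(A1)] $N$ has a least element $0$, and each $\nu\in N$ has an immediate successor $\nu'$ in $N$. The relations $+$ and $\cdot$ are binary operations on $N$ with
$$\mu+0=\mu,\quad \mu+\nu'=(\mu+\nu)',\quad \mu\cdot0=0,\quad\mu\cdot\nu'=\mu\cdot\nu+\mu.$$
The map $(\mu,\nu)\mapsto\langle\mu,\nu\rangle=(\mu+\nu)^2+\mu$ is injective, and $\ve$ is a map $N\to L$ with dense image.
\end{enumerate}
The intervals $I_\nu=(\nu,\nu')$ are then pairwise disjoint. For $g\in G$ and $f\in\Aut(L)$ put
$$S(g)=\{\nu\in N\mid g\text{ moves a point of }I_\nu\},\qquad [f]=\{\langle\mu,\nu\rangle\mid\ve(\mu)f<\ve(\nu)\}.$$
Since $\ve$ has dense image, for all $\lambda\in L$ and $\nu\in N$ we have
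\begin{equation}\label{decode}
\lambda f<\ve(\nu)\iff(\exists\kappa\in N)\bigl(\lambda<\ve(\kappa)\ \&\ \langle\kappa,\nu\rangle\in[f]\bigr).
\end{equation}
Thus $[f]$ determines $f$. For $g\in G$, let $F_g$ be the set of pairs $(\lambda,\xi)\in L^2$ such that, for all $\nu\in N$,
$$\xi<\ve(\nu)\iff(\exists\kappa\in N)\bigl(\lambda<\ve(\kappa)\ \&\ \langle\kappa,\nu\rangle\in S(g)\bigr).$$
By (\ref{decode}), if $S(g)=[f]$ then $F_g$ is the graph of $f$. The remaining conditions are as follows.
\begin{enumerate}
\item[(A2)] Some $h\in G$ fixes $N$ pointwise and has $S(h)=N$.
\item[(A3)] For all $g\in G$, if $S(g)$ contains $0$ and is closed under successors, then $S(g)=N$.
\item[(A4)] There is an interval $I$ such that, for each $g\in G$, some $k\in\rst(I)$ has $S(k)=[g]$.
\item[(A5)] For all $g\in G$, if $F_g$ is the graph of an automorphism of $L$, then this automorphism lies in $G$.
\item[(A6)] There is a sequence of reals $(r_\nu)_{\nu\in N}$, dense in $\RR$, such that $r_\mu<r_\nu$ if and only if $\ve(\mu)<\ve(\nu)$, and
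$$X=\bigl\{\sup\{r_\nu\mid\ve(\nu)<\lambda\}\bigm|\lambda\in L\bigr\}.$$
\end{enumerate}
Condition (A6) is to be read as a first-order formula in the following way. Code rationals by elements of $N$, and reals and sequences of reals by subsets of $N$, as is usual in second-order arithmetic. Replace $X$ by its defining formula, and let all quantifiers over subsets of $N$ range over the sets $S(g)$. This formula has its intended meaning whenever $(N,+,\cdot)$ is the standard model of arithmetic and every subset of $N$ has the form $S(g)$.

Let $\sigma_X$ assert that there are $e,t$ as in $\tau$, and parameters $\bar p$ in $(G,L(e,t))$, for which (A1)--(A6) hold. Consider $(\Aut(X),X)$ with the original parameters, and take an interval $I\supseteq N$. By patching, every subset of $N$ is $S(k)$ for some $k\in\rst(I)$ that fixes $N$ pointwise. All six conditions follow, with $r_\nu=\ve(\nu)$ in (A6). So $\Aut(X)$ satisfies $\sigma_X$, by Proposition \ref{full}.

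From now on, let $G$ be any group satisfying $\sigma_X$, with witnesses $e,t,\bar p$. Put $L=L(e,t)$ and $N_0=\{0,0',0'',\dots\}\subseteq N$.

\begin{lemma}\label{standard}
Suppose that every subset of $N_0$ is $S(g)$ for some $g\in G$. Then $L\cong X$ and $G=\Aut(L)$.
\end{lemma}

\begin{proof}
The hypothesis applies to $N_0$ itself, so $N=N_0$ by (A3). By (A1), $(N,+,\cdot)$ is the standard model of arithmetic. Hence (A6) has its intended meaning, and $\lambda\mapsto\sup\{r_\nu\mid\ve(\nu)<\lambda\}$ maps $L$ onto $X$. This map is strictly increasing, because there are two distinct values of $\ve$ between any two points of $L$. Finally, for $f\in\Aut(L)$ there is $g\in G$ with $S(g)=[f]$. Then $F_g$ is the graph of $f$, and $f\in G$ by (A5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $T\subseteq N_0$. In each of the three cases we find $g\in G$ with $S(g)=T$, so that Lemma \ref{standard} applies.

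\medskip
(a) By Proposition \ref{action}(a), $G$ is fully depressible on $L$. The element $h$ in (A2) preserves each $I_\nu$, and we take $g=\dep(h,\bigcup_{\nu\in T}I_\nu)$.

\medskip
(b) Here $\vee$ and $\wedge$ refer to the given lattice order, which is not assumed to be related to $L$. We use three basic facts about lattice-ordered groups (see \cite{Da}). First, $a\vee1$ and $a^{-1}\vee1$ are disjoint. Second, if $u,v$ are disjoint, then $u\vee v=uv$, and the convex sublattice subgroups generated by $u$ and by $v$ intersect trivially. Third, $u\wedge\bigvee v_i=\bigvee(u\wedge v_i)$ whenever $\bigvee v_i$ exists.

Fix an interval $I$, take $a,k$ as in (S3), and put $u=a\vee1$. Then $u^k=a^{-1}\vee1$, so $u\neq1$ and $u\wedge u^k=1$. Let $M$ be the convex sublattice subgroup generated by $u$; thus $M\cap M^k=1$. We claim that $M\subseteq\rst(I)$. Let $J$ be an interval disjoint from $I$. Then $\rst(J)$ centralizes $a$, and so normalizes $M$. If $M$ moved a point of $J$, it would contain $\rst(J')$ for some $J'\subseteq J$, by Lemma \ref{comm}. Since $k$ centralizes $\rst(J')$, this subgroup would lie in $M\cap M^k$, which is impossible. The claim follows.

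For $\nu\in N_0$, choose $g_\nu\in G$ with $Ig_\nu=I_\nu$, and put $u_\nu=u^{g_\nu}$. This is a non-trivial element of $\rst(I_\nu)$, and for $\mu\neq\nu$ we have
$$u_\mu\wedge u_\nu\in M^{g_\mu}\cap M^{g_\nu}\subseteq\rst(I_\mu)\cap\rst(I_\nu)=1.$$
So $v_P=\bigvee_{\mu\in P}u_\mu$ exists for every $P\subseteq N_0$, where $v_\emptyset=1$. If $\nu\in N\setminus P$, then $\rst(I_\nu)$ centralizes each $u_\mu$ with $\mu\in P$, and hence centralizes $v_P$. By Corollary \ref{ab}(a), $v_P$ fixes $I_\nu$ pointwise. If $\nu\in P$, then $u_\nu$ and $v_{P\setminus\{\nu\}}$ are disjoint, so $v_P=u_\nu v_{P\setminus\{\nu\}}$. This element agrees with $u_\nu$ on $I_\nu$. Therefore $S(v_T)=T$.

\medskip
(c) We use the closedness of centralizers, as in Kallman \cite{Ka}, and convergent products of small elements, as in Dudley \cite{Du}. Each point of $L=L(e,t)$ is a centralizer, and hence a closed subgroup of $G$. For $\lambda,\xi\in L$, the inequality $\lambda g\geq\xi$ means that $a^g\in\xi$ for all $a\in\lambda$, and $\lambda g\leq\xi$ is equivalent to $\xi g^{-1}\geq\lambda$. So
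\begin{equation}\label{closed}
\{g\mid\lambda g\geq\xi\},\quad\{g\mid\lambda g\leq\xi\}\quad\text{and}\quad\{g\mid\lambda g=\xi\}\quad\text{are closed in }G.
\end{equation}
In particular, all the groups $\rst(I)$ are closed. Since $[g]$ determines $g$ and $G$ is uncountable, (A4) shows that one of them is uncountable. They are conjugate, so all of them are uncountable. As they are separable, none is discrete.

Fix a complete compatible metric $\rho$ on $G$, and list $T$ without repetitions as $\nu_1,\nu_2,\dots$. Put $w_0=1$. Inductively, choose a non-trivial $k_i\in\rst(I_{\nu_i})$ so close to $1$ that $w_i=w_{i-1}k_i$ satisfies $\rho(w_{i-1},w_i)<2^{-i}$. Let $g$ be the limit of the $w_i$, or the last of them if $T$ is finite. For each $\lambda\in L$ the sequence $(\lambda w_i)$ is eventually constant, and by (\ref{closed}) its eventual value is $\lambda g$. So $g$ agrees with $k_i$ on $I_{\nu_i}$ for each $i$ and fixes all other points. Thus $S(g)=T$.

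It remains to compare the topologies. Identify $L$ with $X$. The usual topology of $\Aut(\RR)$ is that of pointwise convergence, so for $X=\RR$ the isomorphism $G\to\Aut(X)$ is continuous by (\ref{closed}). For $X=\QQ$, the point stabilizers are closed subgroups of countable index in $G$. They are open by the Baire category theorem, and again the isomorphism is continuous. A continuous isomorphism between Polish groups is a homeomorphism, and the proof is complete.
\end{proof}

\begin{remark}\label{count}
Theorem \ref{C}(a) fails for some doubly homogeneous dense subsets of $\RR$, even if $\sigma_X$ is replaced by the complete theory of $\Aut(X)$. Let $\mathfrak c=2^{\aleph_0}$. There are $2^{\mathfrak c}$ subfields $K$ of $\RR$, and each is a doubly homogeneous chain; $\Aut(K)$ still denotes its group of order automorphisms. Suppose that $\Aut(K')\cong\Aut(K)$, and apply Proposition \ref{action} with $L=K$ and $\Om=K'$. By transitivity, $\pi(K')$ is a single orbit of $\Aut(K)$, and the non-empty fibres, being rigid, are singletons. So $K'$ is the image of an orbit of $\Aut(K)$ under a homeomorphism of $\RR$. For a given $K$ this leaves at most $\mathfrak c$ possibilities for $K'$. The groups $\Aut(K)$ therefore fall into $2^{\mathfrak c}$ isomorphism classes, whereas there are only $\mathfrak c$ complete theories of groups.
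\end{remark}

\end{document}
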